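\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\X}{\widetilde{\mathcal X}}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Gaseous stars with friction, compactness and convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
A self-gravitating gas subject to friction loses energy as long as it moves, and for each mass it has only one state of rest up to translation, the Lane--Emden star. Convergence to this star does not follow from these two facts. The Newtonian potential is bounded at infinity, so an energy bound does not prevent the gas from breaking into receding pieces or from spreading thinly over space. Moreover, weak solutions of the Euler equations carry no regularity that would give strong compactness.

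We prove that for the pressure $\rho^\gamma$ with $\gamma\ge 3/2$, every global finite energy weak solution of the damped Euler--Poisson system in $\R^3$ with finite second moment converges, up to translation, to the Lane--Emden star of the same mass. No symmetry, smallness or boundedness is assumed. We first locate the limit points in the translation invariant compactification of Mukherjee and Varadhan, where they turn out to be families of stars. A virial inequality then excludes every family except the single star.}
\end{quote}

\section{Motivation and Introduction}

\subsection{Motivation.}
Consider a gas in $\R^3$ with density $\rho$ and velocity $u$, moving under its pressure, its own gravity and a friction of strength $\nu>0$:
\begin{equation}\label{EP}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\rho\nabla c_\rho-\nu\rho u,
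\qquad c_\rho=|x|^{-1}\star\rho .
\end{gathered}
\end{equation}
This is the \emph{damped Euler--Poisson system}. Units are chosen so that the total mass is $1$. We write
\[
U(\rho)=\frac1{\gamma-1}\int\rho^\gamma,\qquad
A(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y,\qquad F=U-A,
\]
and $K(t)=\int\rho_t|u_t|^2$. The energy $E(t)=\frac12K(t)+F(\rho_t)$ of an admissible solution satisfies
\begin{equation}\label{energy}
E(t)+\nu\int_s^tK\le E(s).
\end{equation}
For $\gamma>4/3$ there is exactly one orbit of states of rest of mass $1$, namely the translates of the \emph{Lane--Emden star} $\rho_*$ (see \cite{LY,CHVY}). One therefore expects that
\begin{equation}\label{goal}
\lim_{t\to\infty}\Big\{K(t)+\inf_{a\in\R^3}\|\rho_t(\cdot+a)-\rho_*\|_{L^1\cap L^\gamma}\Big\}=0
\end{equation}
for every solution. Our aim is to prove \eqref{goal} for all global finite energy weak solutions when $\gamma\ge3/2$, a range which includes the monatomic gas $\gamma=5/3$. The precise statement is Theorem \ref{main}.

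If the trajectory were relatively compact modulo translations, in a topology for which $F$ is continuous, then \eqref{goal} would follow from LaSalle's principle: by \eqref{energy} every limit point would be at rest. This compactness is missing for two reasons. On small scales, a weak solution may oscillate or concentrate. On large scales, the mass may split or disperse, since two stars far from each other have finite energy and dissipate almost nothing.

Earlier results avoid at least one of these difficulties. Rein \cite{Re} and Luo and Smoller \cite{LS} proved orbital stability of stars without friction, for solutions starting near the minimum of the energy. Luo, Xin and Zeng \cite{LXZ} proved asymptotic stability for a viscous gas under small radial perturbations. For large data, Huang, Marcati and Pan \cite{HMP} found the asymptotics of entropy solutions with friction in one dimension, without gravity. Carrillo, Choi and Tse \cite{CCT} treated regular solutions under convexity assumptions on the potentials. Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ} treated weak solutions in the presence of viscosity and confinement.

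The difficulty on large scales persists in the limit of large friction, where \eqref{EP} becomes the Keller--Segel equation with degenerate diffusion (see \cite{LT}). For that equation Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved convergence in the plane, and identified the confinement of mass as the obstacle in three dimensions. Shu \cite{Sh} obtained confinement for a class of bounded potentials on the line (see also \cite{De}), and named the damped Euler system as a further target. We know of no earlier proof of \eqref{goal} for large data without symmetry, even for smooth solutions of \eqref{EP}.

\subsection{Limit points modulo translations: The central idea.}
Mukherjee and Varadhan \cite{MV} met a similar loss of compactness for Brownian occupation measures. Building on concentration functions (compare \cite{Li}), they compactified the space of orbits of probability measures under translations. A point of the resulting space $\X$ is a family of orbits, one for each widely separated piece, and mass that has dispersed is forgotten. Translation invariant functionals become sums over the pieces, and strict superadditivity in the mass singles out the family with one piece.

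We run LaSalle's argument in $\X$. Every limit point is then a family of Lane--Emden stars, with masses $m_j$ satisfying $\sum_jm_j\le1$, and the limiting energy determines $\sum_jm_j^\kappa$ for an exponent $\kappa>1$. This gives an alternative. Either this sum equals $1$ and \eqref{goal} holds, or a fixed fraction of the pairs of particles is far apart at \emph{all} large times.

In \cite{MV} a variational principle decides in favour of one piece. A trajectory need not reach the minimum of the energy, so we need a dynamical reason instead. In the second case, distant pairs attract each other. We show that this attraction compensates the pressure of all the pieces, however many and however small, up to an error paid for by the dissipation. The second moment then stays bounded, which is absurd. To deal with small scales, we show that at large times any weak solution stays close to a regular density that is almost at rest.

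Section \ref{prelim} contains the notion of solution and some preparatory facts. In Section \ref{limits} we construct the regular approximations and identify the limit points in $\X$. Section \ref{virial} contains the virial inequality, and in Section \ref{application} we combine the two to obtain \eqref{goal}.

\section{Densities, potentials and weak solutions}\label{prelim}

Throughout, $\gamma\ge3/2$. We denote by $\cP$ the set of probability densities on $\R^3$ that lie in $L^\gamma$ and have a finite second moment, and by $W$ the quadratic Wasserstein distance. The \emph{virial} of $\rho$ is
\begin{equation}\label{Vdef}
V(\rho)=3\int\rho^\gamma-A(\rho)=F(\rho)+(3\gamma-4)U(\rho).
\end{equation}
Unless stated otherwise, constants $c,C$ depend only on $\gamma$, $\nu$ and the energy bounds of the solution under study.

\subsection{Potentials and optimal maps.}
The following facts are classical. The first three come from the Hardy--Littlewood--Sobolev inequality and from splitting the kernel into a near and a far part. The fourth is due to Loeper \cite{Lo}, and for the fifth see \cite{Mc}.

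\begin{lemma}\label{facts}
\begin{enumerate}
\item $\|\nabla c_g\|_{3q/(3-q)}\le C_q\|g\|_q$ for $1<q<3$. On $\cP$ we have $A\le CU^{1/(3\gamma-3)}$, and hence $F\ge\frac12U-C$.
\item $A(\rho)-A(\sigma)\ge\int c_\sigma(\rho-\sigma)$. Moreover $A$ is continuous under weak convergence of probability densities that are bounded in $L^\gamma$.
\item Let $0\le g\le L$ with $L\ge1$ and $\int g\le1$. Then $c_g\le CL^{1/3}$, $|\nabla c_g|\le CL^{2/3}$, and $\nabla c_g$ is $\frac12$-H\"older with constant $CL$. If $g$ is $a$-H\"older with constant $H\ge1$, then $|D^2c_g|\le C_aL\log(2H)$.
\item If $0\le g,g'\le L$ have equal mass, then $\|\nabla c_g-\nabla c_{g'}\|_2\le C\sqrt L\,W(g,g')$.
\item The optimal plan between $\rho,\sigma\in\cP$ is unique and is given by a map $T=\nabla\varphi$ with $\varphi$ convex. The pointwise Hessian satisfies $\det D^2\varphi=\rho/\sigma(T)$ almost everywhere with respect to $\rho$.
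\end{enumerate}
\end{lemma}

\subsection{Finite energy weak solutions.}
We call $(\rho,u)$ a \emph{global finite energy weak solution} if the following hold.
\begin{itemize}
\item $(\rho_t)_{t\ge0}$ is a weakly continuous curve of probability densities, and $\rho_0$ has a finite second moment.
\item $K(t)$ and $U(\rho_t)$ are essentially bounded.
\item \eqref{EP} holds in the sense of distributions on $(0,\infty)\times\R^3$.
\item \eqref{energy} holds for all $s<t$ in a set $\mathcal T\subset(0,\infty)$ of full measure.
\end{itemize}
The force $\rho\nabla c_\rho$ is bounded in $L^1$, since $\rho_t$ is bounded in $L^{3/2}$ and $\nabla c_{\rho_t}$ in $L^3$. From now on one such solution is fixed. By lower semicontinuity, $U(\rho_t)$ is bounded for all $t$. By \eqref{energy}, $\int_0^\infty K<\infty$ and $E(t)$ decreases to a finite limit $E_\infty$ along $\mathcal T$.

\begin{lemma}\label{moment}
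We have $\rho_t\in\cP$ and $W(\rho_s,\rho_t)\le\int_s^t\sqrt K$. The function $X(t)=\frac12\int|x|^2\rho_t$ satisfies, in distributions,
\begin{equation}\label{vir}
X''+\nu X'=K+V(\rho_t).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds for any solution of the continuity equation, see \cite[Theorem 8.3.1]{AGS}. For the second, let $\psi_j(x)=\frac12|x|^2\zeta(x/j)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin. Test the two equations with $\psi_j$ and $\nabla\psi_j$. The gravitational term is
\[
-\frac12\iint\frac{(\nabla\psi_j(x)-\nabla\psi_j(y))\cdot(x-y)}{|x-y|^3}\rho(x)\rho(y)\dd x\dd y .
\]
As $D^2\psi_j$ is uniformly bounded, dominated convergence gives \eqref{vir}.
\end{proof}

\subsection{States of rest.}
We use the following classification. Radial symmetry is \cite[Theorem 2.2]{CHVY}, and uniqueness among radial functions is the classical theory of the Lane--Emden equation, see \cite{Ch,LY}.

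\begin{theorem}\label{rest}
For each $m>0$ there is a radial, compactly supported density $\rho^{(m)}$ of mass $m$ with the following property. A nonnegative $\alpha\in L^1\cap L^\infty$ of mass $m$ with $\alpha^\gamma\in H^1_{\rm loc}$ solves $\nabla\alpha^\gamma=\alpha\nabla c_\alpha$ if and only if it is a translate of $\rho^{(m)}$.
\end{theorem}

Thus $\rho_*=\rho^{(1)}$. Testing the equation with $x$ gives $V(\rho_*)=0$, so $F(\rho_*)<0$ by \eqref{Vdef}. The function $\lambda\rho_*(\lambda^{(2-\gamma)/2}x)$ is again a solution. Its mass is $\lambda^{(3\gamma-4)/2}$ and its energy is $\lambda^{(5\gamma-6)/2}F(\rho_*)$. Therefore
\begin{equation}\label{scaling}
F(\rho^{(m)})=m^\kappa F(\rho_*),\qquad \kappa=\frac{5\gamma-6}{3\gamma-4}>1 .
\end{equation}

\subsection{Regular densities.}
Let $p(h)=\frac{\gamma}{\gamma-1}h^{\gamma-1}$. We call $\sigma\in\cP$ \emph{regular} if $p(\sigma)$ is Lipschitz on $\R^3$. Such a density is continuous and vanishes at infinity. We put
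\[
v_\sigma=\nabla\big(c_\sigma-p(\sigma)\big),\qquad \cD(\sigma)=\int\sigma|v_\sigma|^2 .
\]
Then $\sigma v_\sigma=\sigma\nabla c_\sigma-\nabla\sigma^\gamma$ and $V(\sigma)=\int\sigma\,v_\sigma\cdot x$. One step of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} produces regular densities.

\begin{lemma}\label{jko}
Let $\rho=\rho_t$ for some $t$, and let $0<\tau\le\frac12$. The functional $F(\sigma)+W^2(\sigma,\rho)/(2\tau)$ has a minimizer $\sigma\in\cP$, and it is regular. With $w=W(\sigma,\rho)$ and $L=C\tau^{-2/3}$,
\[
w^2\le C\tau,\qquad \cD(\sigma)=\frac{w^2}{\tau^2},\qquad \sigma\le L,\qquad |D^2c_\sigma|\le CL\log\frac1\tau .
\]
The Lipschitz constant of $p(\sigma)$ is at most $C\tau^{-C}$. All constants are independent of $t$ and $\tau$.
\end{lemma}

\begin{proof}
A minimizing sequence is tight and bounded in $L^\gamma$, so a minimizer exists by Lemma \ref{facts}(1),(2). Comparison with $\rho$ gives $U(\sigma)\le C$ and $w^2\le C\tau$.

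Let $h\in\R^3$, and let $g$ be bounded and compactly supported with $0\le g\le\sigma$. Replace $\sigma$ by $\sigma+\eps\big[\frac12g(\cdot+h)+\frac12g(\cdot-h)-g\big]$. Splitting the optimal plan in the same way shows that $W^2(\cdot,\rho)$ increases by at most $\eps|h|^2\int g$. Letting $\eps\downarrow0$, we find that $\xi=p(\sigma)-c_\sigma$ satisfies
\[
\xi(x)\le\tfrac12\big[\xi(x+h)+\xi(x-h)\big]+\frac{|h|^2}{2\tau}\qquad\text{a.e. on }\{\sigma>0\}.
\]
Write $P=p(\sigma)$, which vanishes outside this set. Then, almost everywhere in $\R^3$,
\begin{equation}\label{second}
P(x)\le\frac{P(x+h)+P(x-h)}2+\Big(c_\sigma(x)-\frac{c_\sigma(x+h)+c_\sigma(x-h)}2\Big)_++\frac{|h|^2}{2\tau}.
\end{equation}

Averaging over $|h|\le s$ gives $P\le Cs^{-3(\gamma-1)/\gamma}+c_\sigma+s^2/\tau$. With $s=\tau^{\gamma/(5\gamma-3)}$, and since $3/(5\gamma-3)\le2/3$, this yields
\[
\sigma\le C\big(\tau^{-2/3}+c_\sigma^{1/(\gamma-1)}\big).
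\]
As $\sigma\in L^1\cap L^{3/2}$, the potential $c_\sigma$ lies in $L^q$ for all $3<q<\infty$. Hence $\sigma\in L^2$, so $c_\sigma$ is bounded, and so is $\sigma$. Now $c_\sigma\le C(1+\|\sigma\|_\infty)^{1/3}$ and $1/(3\gamma-3)<1$, which gives $\sigma\le L$.

By Lemma \ref{facts}(3), the last two terms of \eqref{second} are at most $C\tau^{-1}|h|^{3/2}$ for $|h|\le1$. So $\omega(h)=\operatorname{ess\,sup}\,[P(\cdot+h)-P]$ satisfies $\omega(h)\le\frac12\omega(2h)+C\tau^{-1}|h|^{3/2}$. Iterating until $|2^jh|>1$ gives $\omega(h)\le|h|(\|P\|_\infty+C\tau^{-1})$. This is the Lipschitz bound. It makes $\sigma$ H\"older continuous with constant $C\tau^{-C}$, and the bound on $D^2c_\sigma$ follows from Lemma \ref{facts}(3).

Finally, varying $\sigma$ along smooth compactly supported flows gives, as in \cite{JKO}, $\tau v_\sigma=x-T_\sigma(x)$ $\sigma$-a.e., where $T_\sigma$ is the optimal map from $\sigma$ to $\rho$. Hence $\cD(\sigma)=w^2/\tau^2$.
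\end{proof}

\section{Limit points of the solution: The space $\X$}\label{limits}

\subsection{The compactification.}
Write $\widetilde\alpha$ for the orbit of a measure $\alpha$ under translations. The space $\X$ consists of all empty, finite or countable families $\{\widetilde\alpha_j\}$ of orbits of nonzero measures with $\sum_j\alpha_j(\R^3)\le1$. Repetitions are allowed. Convergence in $\X$ means convergence of
\begin{equation}\label{test}
\sum_j\int f\dd\alpha_j^{\otimes k}
\end{equation}
for every $k\ge2$ and every continuous, translation invariant $f$ on $(\R^3)^k$ that tends to $0$ as $\max_{i,l}|x_i-x_l|\to\infty$. A probability measure $\mu$ is identified with the family $\{\widetilde\mu\}$. The next statement is \cite[Theorems 3.1 and 3.2]{MV}, together with the decomposition constructed in the proof of the latter.

\begin{theorem}[Mukherjee and Varadhan]\label{MVthm}
The space $\X$ is compact and metrizable. Every sequence of probability measures has a subsequence $(\mu_n)$ for which there are $\{\widetilde\alpha_j\}\in\X$ and points $a_n^j\in\R^3$ with the following properties.
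\begin{enumerate}
\item $\widetilde\mu_n\to\{\widetilde\alpha_j\}$ in $\X$.
\item $\mu_n(\cdot+a_n^j)\to\alpha_j$ vaguely, and $|a_n^i-a_n^j|\to\infty$ for $i\ne j$.
\item For each $\eps>0$ there are $J,s<\infty$ such that, for large $n$, every unit ball disjoint from $\bigcup_{j\le J}B(a_n^j,s)$ has $\mu_n$-mass at most $\eps$.
\end{enumerate}
\end{theorem}

The goal of this section is the following description of the limit points.

\begin{theorem}\label{resolution}
Every limit point of $\widetilde\rho_t$ in $\X$, as $t\to\infty$, is a family $\{\widetilde{\rho^{(m_j)}}\}$ of Lane--Emden stars with
\begin{equation}\label{masses}
\sum_jm_j\le1,\qquad \sum_jm_j^\kappa=\theta:=\frac{E_\infty}{F(\rho_*)} .
\end{equation}
\end{theorem}

Two propositions prepare the proof.

\subsection{The distance to a fixed density.}
For regular solutions, second derivatives of the Wasserstein distance were computed in \cite{CCT}. We need such an inequality for weak solutions with unbounded density. As in Serre's work on compensated integrability \cite{Se}, the point is that the stress tensor is nonnegative and can be tested against the Hessian of an optimal transport potential.

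\begin{prop}\label{evi}
Let $\sigma\in\cP$ satisfy $\sigma\le L$ and $|D^2c_\sigma|\le\Lambda$, where $L\ge1$. Then $y(t)=\frac12W^2(\rho_t,\sigma)$ satisfies, in distributions,
\begin{equation}\label{EVI}
y''+\nu y'+U(\rho_t)-U(\sigma)\le K+\int c_\sigma(\rho_t-\sigma)+C\big(\Lambda+L+L^{3/2}y^2\big)y .
\end{equation}
\end{prop}

\begin{proof}
In the first three steps we assume that $\sigma$ has compact support, and we do not use $\Lambda$. Let $\Psi(t)$ be the maximum of $\int x\cdot z\dd\pi$ over all couplings $\pi$ of $\rho_t$ and $\sigma$, so that $y=X-\Psi+\text{const}$. Let $T$ be the optimal map from $\rho_t$ to $\sigma$, and put
\[
B(t)=L^{-1/3}\int_{\{\rho_t>27L\}}\rho_t^{\gamma+1/3}.
\]

{\bf Step 1:} We mollify the equations. Denote by a superscript $\eps$ convolution with $\eta_\eps(t)\zeta_\eps(x)$. Here $\eta_\eps$ is a standard mollifier, and $\zeta_\eps$ is the probability density proportional to $\exp(-\sqrt{1+|x/\eps|^2})$, so that $|\nabla\zeta_\eps|\le\zeta_\eps/\eps$. Then $\rho^\eps$ is smooth and positive. Set
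\[
f=\rho\nabla c_\rho,\qquad b=\frac{(\rho u)^\eps}{\rho^\eps},\qquad a=\partial_tb+b\cdot\nabla b,\qquad
\Pi=(\rho u\otimes u)^\eps-\rho^\eps b\otimes b+(\rho^\gamma)^\eps\,\mathrm{Id}.
\]
By Jensen's inequality, $\Pi\ge(\rho^\eps)^\gamma\,\mathrm{Id}$. The equations become
\[
\partial_t\rho^\eps+\dv(\rho^\eps b)=0,\qquad \rho^\eps(a+\nu b)=f^\eps-\dv\Pi .
\]
The bound on $\nabla\zeta_\eps$ and the Cauchy--Schwarz inequality give
\[
|\Pi|+|\nabla\Pi|\le C_\eps\big(\rho|u|^2+\rho^\gamma\big)^\eps .
\]
So $\Pi(t)\in W^{1,1}$. Also, locally uniformly in $t$, the functions $\rho^\eps|a|$ and $\rho^\eps|b|$ are dominated by an integrable function of $x$. Their integrals are therefore continuous in $t$.

Define $\Psi_\eps$ and $T_\eps=\nabla\varphi_\eps$ using $\rho^\eps_t$ in place of $\rho_t$. The maps $T_\eps$ take values in the support of $\sigma$, so they are uniformly bounded. Fix $t_0$, and let $Y_t$ be the flow of $b$ with $Y_{t_0}=\mathrm{id}$. It is defined $\rho^\eps_{t_0}$-a.e. and carries $\rho^\eps_{t_0}$ to $\rho^\eps_t$, see \cite[Proposition 8.1.8]{AGS}. With $T_\eps$ taken at time $t_0$, the function
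\[
g(t)=\int Y_t\cdot T_\eps\,\rho^\eps_{t_0}
\]
satisfies $g\le\Psi_\eps$, with equality at $t_0$. Its derivatives are $g'=\int b(t,Y_t)\cdot T_\eps\,\rho^\eps_{t_0}$ and $g''=\int a(t,Y_t)\cdot T_\eps\,\rho^\eps_{t_0}$. They are continuous: $a(t,Y_t)$ and $b(t,Y_t)$ are pointwise continuous in $t$ and so are their norms in $L^1(\rho^\eps_{t_0})$. They are also locally bounded, uniformly in $t_0$. Hence $\Psi_\eps$ is locally semiconvex, and comparing it with $g$ at its points of twice differentiability gives, in distributions,
\begin{equation}\label{Psieps}
\Psi_\eps''+\nu\Psi_\eps'\ge\int(f^\eps-\dv\Pi)\cdot T_\eps .
\end{equation}

{\bf Step 2:} We estimate the pressure. Mollifying the convex Lipschitz function $\varphi_\eps$ and applying Fatou's lemma, we get
\[
-\int\dv\Pi\cdot T_\eps\ge\int\Pi:D^2\varphi_\eps\ge3\int(\rho^\eps)^\gamma J,\qquad J=\Big(\frac{\rho^\eps}{\sigma(T_\eps)}\Big)^{1/3}.
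\]
The last inequality uses Lemma \ref{facts}(5) and the inequality between arithmetic and geometric means. For every $J>0$,
\[
3J\ge3+\frac{1-J^{-3(\gamma-1)}}{\gamma-1}+J\,\mathbf 1_{\{J\ge3\}} .
\]
For $J<3$ this is the convexity of $J^{-3(\gamma-1)}$, and for $J\ge3$ it follows from $1/(\gamma-1)\le2$. Moreover $J\ge(\rho^\eps/L)^{1/3}$ and $\int(\rho^\eps)^\gamma J^{-3(\gamma-1)}=\int\sigma^\gamma$. We insert these facts into \eqref{Psieps}.

Now let $\eps\to0$. Then $\Psi_\eps\to\Psi$ locally uniformly. Along a subsequence, for almost every $t$, we have $\rho^\eps_t\to\rho_t$ in $L^1\cap L^\gamma$ and almost everywhere, and $f^\eps_t\to f_t$ in $L^1$. By uniqueness of the optimal plan, the laws of $(x,T_\eps(x))$ under $\rho_t$ converge to that of $(x,T(x))$. So $T_\eps\to T$ in $\rho_t$-measure, and $\int f^\eps\cdot T_\eps\to\int f\cdot T$. Fatou's lemma gives
\[
\Psi''+\nu\Psi'\ge3\int\rho_t^\gamma+U(\rho_t)-U(\sigma)+B+\int f\cdot T .
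\]
In particular $B$ is locally integrable. As $\gamma+\frac13>\frac95$, for almost every $t$ we have $\rho_t\in L^{9/5}$, and hence $\rho_t|\nabla c_{\rho_t}|^2\in L^1$ by Lemma \ref{facts}(1). Thus $\int f\cdot x$ converges absolutely and equals $-A(\rho_t)$. Subtracting the last inequality from \eqref{vir}, we obtain
\begin{equation}\label{half}
y''+\nu y'+U(\rho_t)-U(\sigma)+B\le K+\int\rho_t\nabla c_{\rho_t}\cdot(x-T).
\end{equation}

{\bf Step 3:} We replace $c_{\rho_t}$ by $c_\sigma$ in \eqref{half}, at the cost of $B$. Fix $t$ and write $W=W(\rho_t,\sigma)$. Split $\rho=\rho_t$ as $\rho'+\rho''$, where $\rho''=\rho\mathbf 1_{\{\rho>27L\}}$. Let $\sigma',\sigma''\le L$ be the images of $\rho',\rho''$ under $T$. Directly from the definition of $B$,
\[
\int\rho''\le L^{-1/2}B,\qquad \int(\rho'')^{6/5}\le B,\qquad \int(\rho'')^{9/5}\le L^{3/10}B .
\]
Also $\|\sigma''\|_{6/5}\le\|\rho''\|_{6/5}$, since the masses agree and $\rho''\ge L$ wherever it is positive. As $\|\rho''\|_{6/5}$ is bounded, $\|\rho''\|_{6/5}^2\le CB$. By Lemma \ref{facts}(1),(4),
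\[
\|\nabla c_\rho-\nabla c_\sigma\|_2\le C\big(\sqrt L\,W+\sqrt B\big).
\]
The Cauchy--Schwarz inequality and Lemma \ref{facts}(1),(3) now give
\begin{align*}
\int\rho'\,|\nabla c_\rho-\nabla c_\sigma|\,|x-T|&\le C\sqrt L\,W\big(\sqrt L\,W+\sqrt B\big),\\
\int\rho''\,|\nabla c_{\rho'}-\nabla c_\sigma|\,|x-T|&\le CL^{2/3}\big(L^{-1/2}B\big)^{1/2}W,\\
\int\rho''\,|\nabla c_{\rho''}|\,|x-T|&\le CW\|\rho''\|_{9/5}^{3/2}\le CWL^{1/4}B^{5/6}.
\end{align*}
By Young's inequality, the sum of the three is at most $B+C(LW^2+L^{3/2}W^6)$. Therefore
\begin{equation}\label{compact}
y''+\nu y'+U(\rho_t)-U(\sigma)\le K+\int\rho_t\nabla c_\sigma\cdot(x-T)+C\big(L+L^{3/2}y^2\big)y .
\end{equation}

{\bf Step 4:} For general $\sigma$, apply \eqref{compact} to the normalized restriction $\sigma^j\le2L$ of $\sigma$ to $B(0,j)$, with $j$ large and optimal map $T^j$. By Taylor's formula for $c_\sigma$, with $W_j=W(\rho_t,\sigma^j)$,
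\[
\int\rho_t\nabla c_{\sigma^j}\cdot(x-T^j)\le\int c_\sigma(\rho_t-\sigma^j)+C\Lambda W_j^2+\|\nabla c_{\sigma^j}-\nabla c_\sigma\|_\infty W_j .
\]
As $j\to\infty$, $\sigma^j\to\sigma$ in $L^1\cap L^\gamma$ and in $W$, and $\nabla c_{\sigma^j}\to\nabla c_\sigma$ uniformly. This gives \eqref{EVI}.
\end{proof}

\subsection{Approximation by densities almost at rest.}
Fix a nonnegative $\chi\in C_c^\infty((0,2))$ with $\sum_{n\in\mathbb Z}\chi(t-n)=1$, so that $\int\chi=1$. Put
\[
\langle g\rangle_n=\int\chi(t-n)g(t)\dd t,\qquad D_n=\int_n^{n+2}K .
\]
Then $\sum_nD_n<\infty$ and $\langle F(\rho_\cdot)\rangle_n\to E_\infty$.

\begin{prop}\label{companion}
There are regular densities $\sigma_n$, with $\|\sigma_n\|_\infty$ and the Lipschitz constants of $p(\sigma_n)$ bounded in $n$, such that for all large $n$,
\begin{gather}
\sup_{n\le t\le n+2}W^2(\rho_t,\sigma_n)+\cD(\sigma_n)+\big|\langle F(\rho_\cdot)\rangle_n-F(\sigma_n)\big|\le CD_n,\label{close}\\
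\langle V(\rho_\cdot)\rangle_n\le V(\sigma_n)+C\sqrt{D_n}.\label{Vclose}
\end{gather}
\end{prop}

\begin{proof}
Choose $t_n\in[n,n+2]$ with $F(\rho_{t_n})\le\langle F(\rho_\cdot)\rangle_n$. Let $\sigma=\sigma_n$ be the minimizer of Lemma \ref{jko} for $\rho_{t_n}$, with $\tau$ still to be chosen, and let $w=W(\sigma,\rho_{t_n})$. Take $n$ so large that $D_n\le\tau$.

By Lemma \ref{moment}, $y\le w^2+2D_n\le C\tau$ on $[n,n+2]$. So the bracket in \eqref{EVI} is at most $C\Lambda_\tau$, where $\Lambda_\tau=\tau^{-2/3}\log(1/\tau)$. We integrate \eqref{EVI} against $\chi(\cdot-n)$ and move the derivatives onto $\chi$. This gives
\begin{equation}\label{Uclose}
\langle U(\rho_\cdot)\rangle_n-U(\sigma)\le\Big\langle\int c_\sigma(\rho_\cdot-\sigma)\Big\rangle_n+C\Lambda_\tau(w^2+D_n),
\end{equation}
with $C$ independent of $\tau$. Combining minimality, \eqref{Uclose} and Lemma \ref{facts}(2), we find
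\[
\frac{w^2}{2\tau}\le\langle F(\rho_\cdot)\rangle_n-F(\sigma)\le C\Lambda_\tau(w^2+D_n).
\]
Fix $\tau$, once and for all, so that $C\tau\Lambda_\tau\le\frac14$. Then $w^2\le D_n$, and \eqref{close} follows with the help of Lemma \ref{jko}.

Since $c_\sigma$ is Lipschitz, $\int c_\sigma(\rho_t-\sigma)\le CW(\rho_t,\sigma)$. So the left side of \eqref{Uclose} is at most $C\sqrt{D_n}$. Together with \eqref{Vdef} and \eqref{close}, this gives \eqref{Vclose}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
The functions $f$ in \eqref{test} are bounded and uniformly continuous. By \eqref{close}, $\widetilde\rho_t$ and $\widetilde\sigma_n$ therefore have the same limit points. Take a subsequence of $(\sigma_n)$ as in Theorem \ref{MVthm}.

The $\sigma_n$ are uniformly bounded and equicontinuous, so $\sigma_n(\cdot+a_n^j)\to\alpha_j$ locally uniformly. The kernel $x/|x|^3$ is the sum of an integrable function and a continuous function vanishing at infinity. Hence the gradients of the potentials converge pointwise and boundedly. Moreover $\|\sigma_nv_{\sigma_n}\|_1\le\cD(\sigma_n)^{1/2}\to0$. It follows that $\nabla\alpha_j^\gamma=\alpha_j\nabla c_{\alpha_j}$, and by Theorem \ref{rest} each $\alpha_j$ is a Lane--Emden star, of mass $m_j$, say.

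It remains to compute the energy. The kernel $\min\{|x-y|^{-1},k\}$ is allowed in \eqref{test}. Using it in place of $|x-y|^{-1}$ changes $A(\sigma_n)$ and $\sum_jA(\alpha_j)$ by $O(k^{-2})$, because the densities are bounded. So $A(\sigma_n)\to\sum_jA(\alpha_j)$.

By equicontinuity and Theorem \ref{MVthm}(3), for every $\eps>0$ there are $J$ and $s$ such that, for large $n$, $\sigma_n\le\eps$ outside $\bigcup_{j\le J}B(a_n^j,s)$. That region contributes at most $C\eps^{\gamma-1}$ to $U(\sigma_n)$. The balls are eventually disjoint, and on each of them the convergence is uniform. So $U(\sigma_n)\to\sum_jU(\alpha_j)$.

By \eqref{close} and \eqref{scaling}, $E_\infty=\lim F(\sigma_n)=F(\rho_*)\sum_jm_j^\kappa$.
\end{proof}

\section{A virial inequality for regular densities}\label{virial}

For a density $\sigma$ and $s>0$, let
\[
S_\sigma(s)=\iint_{|x-y|\ge s}\frac{\sigma(x)\sigma(y)}{|x-y|}\dd x\dd y .
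\]
The next theorem says that only the attraction of distant pairs survives in the virial of a density that is almost at rest. No assumption is made on the number or the shape of its pieces.

\begin{theorem}\label{virthm}
There are $c_0,C_0>0$ depending only on $\gamma$, and for each $L$ a number $r_0\ge1$, such that every regular density $\sigma\le L$ satisfies
\[
V(\sigma)\le6r\sqrt{\cD(\sigma)}+\frac{C_0}{r^2}-c_0\,S_\sigma(16r)\qquad\text{for all }r\ge r_0 .
\]
\end{theorem}

We compare the dilation field $x$ with a field that slides the intervals of the level sets of $\sigma$ rigidly along parallel lines. This is the motion used in continuous Steiner symmetrization, see \cite{Br,CHVY}. Variants of it were used by Shu \cite{Sh} to bound moments in one dimension. Here we cut long intervals at low points of $\sigma$ and average over the direction of the lines.

Fix $r>0$ and a unit vector $e$, and write $x=x'+te$ with $x'\perp e$. On each line $x'+\R e$, let $I_n$ be the \emph{cell} $nr\le t\le(n+1)r$, and let $I_n^*=I_{n-1}\cup I_n\cup I_{n+1}$. Put
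\[
h_n=\min_{I_n}\sigma,\qquad h_n^*=\min_{I_n^*}\sigma,
\]
and let $t_n$ be the first point of $I_n$ at which $\sigma=h_n$. For $h>0$, the set $\{\sigma>h\}$ meets the line in bounded open intervals, which we call \emph{chords}. Whenever $h<h_n^*$, we cut the chord containing $I_n^*$ at $t_n$. The resulting \emph{segments} have length at most $4r$, since a longer one would contain some $I_n^*$ and would have been cut.

Let $\Gamma=\{(x,h):0<h<\sigma(x)\}$. For almost every $(x,h)\in\Gamma$, let $w_e(x,h)$ be the $t$-coordinate of the midpoint of the segment at level $h$ that contains $x$. Then
\begin{equation}\label{wx}
|w_e(x,h)-x\cdot e|\le2r .
\end{equation}
Integrals over $\Gamma$ are taken with respect to $\dd x\dd h$, so that $\int_\Gamma g(x)=\int\sigma g$. We write $\E$ for the average over $e$ in the unit sphere. Define
\[
G_e=\frac12\iint_{\Gamma\times\Gamma}\frac{\big(w_e(x,h)-w_e(y,h')\big)^2}{(|x-y|+8r)^3},\qquad
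Z_e=\int\sum_nr\,h_n^*h_n\dd x' .
\]
We treat gravity and pressure in two separate lemmas, and compare them in a third. Constants in this section depend only on $\gamma$.

\begin{lemma}[{\bf Gravity}]\label{grav}
We have $\int_\Gamma(e\cdot\nabla c_\sigma)\,w_e\le-G_e$ and $\E G_e\ge c\,S_\sigma(16r)$.
\end{lemma}

\begin{proof}
Write $w=w_e(x,h)$ and $w'=w_e(y,h')$. Since $\sigma$ is bounded and has a first moment, we may symmetrize:
\[
-\int_\Gamma(e\cdot\nabla c_\sigma)\,w=\frac12\iint_{\Gamma\times\Gamma}(w-w')\frac{(x-y)\cdot e}{|x-y|^3}.
\]
Consider two segments $I,I'$ on lines at distance $b>0$, with midpoints $w\ge w'$. Let $x$ and $y$ be independent and uniform on $I$ and $I'$. The variable $s=(x-y)\cdot e$ has a symmetric unimodal density centered at $w-w'\ge0$. Its density at a point $s\ge0$ is therefore at least its density at $-s$.

Let $k$ be the infimum of $|x-y|^{-3}$ over $I\times I'$. The function $s\big[(b^2+s^2)^{-3/2}-k\big]$ is odd, and it is nonnegative for those $s\ge0$ that occur. Its mean is thus nonnegative, and the mean of $s/|x-y|^3$ is at least $k(w-w')$. Since $k\ge(|x-y|+8r)^{-3}$ for all $x\in I$ and $y\in I'$, integration over all pairs of segments gives the first claim.

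For half of the directions, $|(x-y)\cdot e|\ge\frac12|x-y|$. If in addition $|x-y|\ge16r$, then $|w-w'|\ge\frac14|x-y|$ by \eqref{wx}. This gives the second claim.
\end{proof}

\begin{lemma}[{\bf Pressure}]\label{press}
Let $\lambda>0$ and $\Theta=\max\{\lambda^{\gamma-2},L^{\gamma-2}\}$. Then
\[
-\int_\Gamma\big(e\cdot\nabla p(\sigma)\big)\,w_e\le C\lambda^{\gamma-1}+C\Theta Z_e .
\]
\end{lemma}

\begin{proof}
Consider a chord at level $h$, with cuts $s_1<\dots<s_l$ and midpoints $w_0<\dots<w_l$. At both ends of the chord, $p(\sigma)=p(h)$. Summation by parts gives
\[
-\int\partial_tp(\sigma)\,w_e\dd t=\sum_{i=1}^l(w_i-w_{i-1})\big[p(\sigma(s_i))-p(h)\big]\le4r\sum_{i=1}^lp(\sigma(s_i)).
\]
In particular, a chord that is not cut contributes nothing. The point $t_n$ serves as a cut for the levels $h<h_n^*$, and $\sigma=h_n$ there. So the integral in the lemma is at most $C\int\sum_nr\,h_n^*h_n^{\gamma-1}\dd x'$. The cells with $h_n\le\lambda$ contribute at most $C\lambda^{\gamma-1}$, because $rh_n^*\le\int_{I_n}\sigma\dd t$. On the remaining cells, $h_n^{\gamma-1}\le\Theta h_n$.
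\end{proof}

\begin{lemma}[{\bf Comparison}]\label{compare}
We have $\E Z_e\le Cr^{-2}\,\E G_e$.
\end{lemma}

\begin{proof}
Let $M_n$ be the mass of $\sigma$ in the ball $B_n$ of radius $2r$ about the center of the cell $I_n$. Let $N$ be an absolute constant, to be fixed in Step 2. Call the cell \emph{thick} if $h_n\le2Nr^{-3}M_n$, and \emph{thin} otherwise.

{\bf Step 1:} For thick cells we use the direction $e$ itself. Let $h<h_n^*$, so that $t_n$ is a cut. Then $w_e\le t_n-r/4$ on the first half of $I_{n-1}$, and $w_e\ge t_n+r/4$ on the second half of $I_{n+1}$. Hence
\[
\int_{I_n^*}\big(w_e(x,h)-a\big)^2\dd t\ge\frac{r^3}{32}\qquad\text{for every }a\in\R .
\]
Take $a=w_e(y,h')$ with $y\in B_n$, so that $|x-y|\le4r$, and integrate over $h<h_n^*$ and over $(y,h')$. Almost every point of a line belongs to three of the sets $I_n^*$, so
\[
G_e\ge c\int\sum_nh_n^*M_n\dd x' .
\]
The thick cells therefore contribute at most $CNr^{-2}G_e$ to $Z_e$.

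{\bf Step 2:} For thin cells we use the other directions. Put
\[
q(x)=Nr^{-3}\int_{B(x,r)}\sigma,\qquad g=(\sigma-q)_+,\qquad Q=\iint_{r/2\le|x-y|\le r}g(x)g(y)\dd x\dd y .
\]
On a thin cell, $g\ge h_n/2$. Hence
\[
r\,h_n^*h_n\le\frac Cr\iint_{t,t'\in I_n,\ |t-t'|\ge r/2}g(x'+te)\,g(x'+t'e)\dd t\dd t' .
\]
Sum over $n$, integrate over $x'$ and average over $e$. In polar coordinates, this shows that the thin cells contribute at most $Cr^{-3}Q$ to $\E Z_e$.

Now let $q(x)<h<\sigma(x)$, and let $\delta=1/20$. Consider the directions $e$ for which $\sigma>h$ on the whole interval from $x$ to $x+\delta re$. These intervals sweep out a subset of $\{\sigma>h\}\cap B(x,r)$, a set of volume at most $r^3/N$. So the proportion of such directions is at most $(N\delta^3|B(0,1)|)^{-1}$, and we fix $N$ so that this equals $1/16$. Applying the bound to $e$ and to $-e$, we see that for at least $7/8$ of the directions the chord through $x$ lies within distance $\delta r$ of $x$. For these directions $|w_e(x,h)-x\cdot e|\le\delta r$.

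Suppose that also $q(y)<h'<\sigma(y)$ and $r/2\le|x-y|\le r$. For at least half of the directions, $|(x-y)\cdot e|\ge r/4$. So for at least a quarter of them,
\[
|w_e(x,h)-w_e(y,h')|\ge\frac r4-2\delta r\ge\frac r8 .
\]
Integrating over $x,h,y,h'$ gives $\E G_e\ge cr^{-1}Q$. The thin cells therefore contribute at most $Cr^{-2}\E G_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{virthm}]
We have $\frac13V(\sigma)=\E\int_\Gamma(v_\sigma\cdot e)(x\cdot e)$. By \eqref{wx}, replacing $x\cdot e$ by $w_e$ costs at most $2r\sqrt{\cD(\sigma)}$. The three lemmas then give
\[
\tfrac13V(\sigma)\le2r\sqrt{\cD(\sigma)}+C\lambda^{\gamma-1}-\Big(1-\frac{C_1\Theta}{2r^2}\Big)\E G_e
\]
for some $C_1\ge1$. Choose $\lambda^{\gamma-1}=C_1/r^2$ and $r_0^2=C_1\max\{1,L^{\gamma-2}\}$. For $r\ge r_0$ we have $L^{\gamma-2}\le r^2/C_1$, and also
\begin{equation}\label{threehalves}
\lambda^{\gamma-2}=(r^2/C_1)^{(2-\gamma)/(\gamma-1)}\le r^2/C_1,
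\end{equation}
because $\gamma\ge3/2$. So the coefficient of $\E G_e$ is at least $\frac12$, and Lemma \ref{grav} finishes the proof.
\end{proof}

\section{Application: Convergence to a single star}\label{application}

We can now answer the question raised in Section 1.

\begin{theorem}[Convergence to the Lane--Emden star]\label{main}
Let $\gamma\ge3/2$ and $\nu>0$, and let $(\rho,u)$ be any global finite energy weak solution of \eqref{EP}. Then, as $t\to\infty$ in $\mathcal T$,
\[
\int\rho_t|u_t|^2\to0\qquad\text{and}\qquad\inf_{a\in\R^3}\|\rho_t(\cdot+a)-\rho_*\|_{L^1\cap L^\gamma}\to0 .
\]
\end{theorem}

\begin{remark}
Like the stability theorem of \cite{Re}, this is a statement about every solution that exists. We do not construct solutions, and global existence for general data in three dimensions is not known. For radial data without friction, see \cite{CHWY}. Uniqueness is not needed, and the solution may contain shocks and vacuum.
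\end{remark}

\begin{remark}
We do not determine the position of the limiting star, and we do not treat $4/3<\gamma<3/2$. The exponent $3/2$ is used in the integrability estimates of Sections \ref{prelim} and \ref{limits} and, more essentially, in \eqref{threehalves}.
\end{remark}

First we choose the scale $r$ in Theorem \ref{virthm}. Put
\[
q_\sigma(s)=\iint_{|x-y|\ge s}\sigma(x)\sigma(y)\dd x\dd y,\qquad R_\sigma^2=\int|x|^2\sigma .
\]
Chebyshev's inequality gives
\begin{equation}\label{cheb}
q_\sigma(s)\le2R_\sigma^2/s^2 .
\end{equation}

\begin{lemma}\label{scale}
Given $\delta>0$ and $L$, there are $s_0$ and $C$ with the following property. If $\sigma\le L$ is regular and $q_\sigma(s_0)\ge\delta$, then for some $r$ with $1\le r^2\le C(1+R_\sigma)$,
\[
V(\sigma)\le6r\sqrt{\cD(\sigma)}-r^{-2}.
\]
\end{lemma}

\begin{proof}
Let $s_0=16\bar r$, with $\bar r\ge r_0$ to be chosen, and let $\ell_i=2^i\bar r$ for $i\ge0$. Call $i$ \emph{good} if $c_0S_\sigma(16\ell_i)\ge(C_0+1)\ell_i^{-2}$. By Theorem \ref{virthm}, it suffices to find a good $i$ with $\ell_i^2\le C(1+R_\sigma)$.

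If $i$ is not good, then
\[
q_\sigma(16\ell_i)-q_\sigma(16\ell_{i+1})\le32\ell_i\,S_\sigma(16\ell_i)\le C_2/\ell_i,
\]
where $C_2$ depends only on $\gamma$. Fix $\bar r\ge4C_2/\delta$. If no index smaller than $i$ is good, then $q_\sigma(16\ell_i)\ge\delta/2$. By \eqref{cheb}, the pairs at distance larger than $R_\sigma\sqrt{8/\delta}$ have mass at most $\delta/4$. Hence $S_\sigma(16\ell_i)\ge c\delta^{3/2}/R_\sigma$, and $i$ is good as soon as $\ell_i^2\ge C\delta^{-3/2}R_\sigma$. The first good index therefore exists and satisfies the required bound.
\end{proof}

The following lemma is where the compactification and the virial inequality meet.

\begin{lemma}\label{single}
In \eqref{masses} we have $\theta=1$. Consequently the only limit point of $\widetilde\rho_t$ in $\X$ is $\{\widetilde\rho_*\}$.
\end{lemma}

\begin{proof}
Since $\kappa>1$, \eqref{masses} shows that $0\le\theta\le1$, and that $\theta=1$ forces a single star of mass $1$. Suppose that $\theta<1$, and put $2\delta=1-\theta^{1/\kappa}$. Every limit point satisfies
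\[
\sum_jm_j^2\le\sup_jm_j\le1-2\delta .
\]
Apply \eqref{test} to a function $f(x-y)$ with compact support and $\mathbf 1_{B(0,s)}\le f\le1$. By compactness of $\X$,
\begin{equation}\label{split}
\liminf_{n\to\infty}q_{\sigma_n}(s)\ge2\delta\qquad\text{for every }s .
\end{equation}
So Lemma \ref{scale} applies to $\sigma_n$ for all large $n$. With \eqref{close} and \eqref{Vclose}, it gives
\[
\langle V(\rho_\cdot)\rangle_n\le Cr\sqrt{D_n}-r^{-2}\le Cr^4D_n\le C\big(1+X(n)\big)D_n .
\]
Here we used $R_{\sigma_n}^2\le C(1+X(n))$, which follows from \eqref{close}. The constant $C$ now depends on $\delta$ as well.

Test \eqref{vir} with $\phi(t)=\sum_{n=n_0}^{n_1}\chi(t-n)$, where $n_1>n_0$ and $n_0$ is large. We obtain
\begin{equation}\label{summed}
\int X\,(\phi''-\nu\phi')\dd t\le C\sum_{n=n_0}^{n_1}\big(1+X(n)\big)D_n .
\end{equation}
The derivatives of $\phi$ vanish outside $[n_0,n_0+1]$ and $[n_1+1,n_1+2]$. The first interval contributes a quantity that does not depend on $n_1$. On the second, $\phi''-\nu\phi'$ has integral $\nu$, and $|\sqrt{X(t)}-\sqrt{X(n_1)}|\le\sqrt{D_{n_1}}$ by Lemma \ref{moment}.

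Since $\sum_nD_n<\infty$, we can therefore fix $n_0$ so large that \eqref{summed} implies
\[
\frac\nu2X(n_1)\le C(n_0)+\frac\nu4\max_{n_0\le n\le n_1}X(n)\qquad\text{for all }n_1>n_0 .
\]
Hence $X(n)$ is bounded, and so is $R_{\sigma_n}$. By \eqref{cheb}, this contradicts \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that every sequence $t_k\to\infty$ in $\mathcal T$ has a subsequence along which the conclusion holds. Let $n_k$ be the integer part of $t_k$. By Theorem \ref{MVthm} and Lemma \ref{single}, along a subsequence there are points $a_k$ such that $\sigma_{n_k}(\cdot+a_k)\to\rho_*$ vaguely. No mass is lost, so the convergence is weak. By \eqref{close}, the densities $\mu_k=\rho_{t_k}(\cdot+a_k)$ also converge weakly to $\rho_*$.

Lemma \ref{facts}(2) gives $A(\mu_k)\to A(\rho_*)$. Since $E(t_k)\to E_\infty=F(\rho_*)$, we get
\[
\tfrac12K(t_k)+U(\mu_k)\to U(\rho_*).
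\]
On the other hand, $\liminf U(\mu_k)\ge U(\rho_*)$ by lower semicontinuity. Hence $K(t_k)\to0$ and $\|\mu_k\|_\gamma\to\|\rho_*\|_\gamma$. By uniform convexity, $\mu_k\to\rho_*$ in $L^\gamma$. As the masses are equal, the convergence also holds in $L^1$.
\end{proof}

\end{document}
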